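# The classification of odd dimensional knots up to high dimensional pass-moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\ge1$. Ogasa defined the pass-move on $(2k+1)$-knots in $S^{2k+3}$ and showed that the Arf invariant or the signature classifies simple knots under this move. We classify all $(2k+1)$-knots. A complete invariant consists of the $k$-type of the exterior with its meridian, a framed bordism class, and the Arf invariant or the signature. We determine which values occur. We also give a necessary and sufficient condition for two arbitrary closed oriented $(2k+1)$-submanifolds of $S^{2k+3}$ to be pass-move equivalent.

## 1. Introduction and Main results

Two 1-knots are related by pass-moves exactly when their Arf invariants agree ([Ka]). Ogasa [O] extended the move to $(2k+1)$-knots in order to decide which pairs of knots occur as the intersection of two spheres in a sphere. He proved that it preserves the Arf invariant ($k$ even) or the signature ($k$ odd). This invariant is complete for simple knots. It is complete for arbitrary knots if knot cobordism is allowed in addition to the move. The move has since been studied for knot products and simple submanifolds ([KO1], [KO2], [KO3]). These results rest on Seifert matrices, which do not determine a non-simple knot.

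This paper is about the remaining question: when are two arbitrary $(2k+1)$-knots pass-move equivalent? Theorem 1.3 answers it for every $k\ge1$ and lists the equivalence classes. Theorem 1.8 answers the same question for links and all other closed oriented submanifolds.

We first fix notation. All manifolds are smooth, $k\ge1$, and $S=S^{2k+3}$. A *submanifold* is a non-empty closed oriented $(2k+1)$-dimensional submanifold $K\subset S$. It is a *knot* if it is PL homeomorphic to a sphere. Submanifolds are considered up to orientation preserving diffeomorphisms of $S$.

A Seifert hypersurface $V$ trivializes the tubular neighborhood as $K\times D^2$. The *exterior* of $K$ is $X=S-\operatorname{Int}(K\times D^2)$. A *framed* manifold is a stably framed one. The framing of $S=\partial D^{2k+4}$ induces the *standard* framings of $X$ and $V$.

For a knot, let $s(K)$ be the signature of $V$ if $k$ is odd, and the Kervaire invariant of $V$ if $k$ is even. These are the usual signature and Arf invariant of $K$. The set of values of $s$ is

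$$A_k=\begin{cases}\mathbb Z/2&\text{if $k$ is even,}\\ 8\mathbb Z&\text{if $k\ge3$ is odd,}\\ 16\mathbb Z&\text{if $k=1$,}\end{cases}$$

and each value is attained by a simple knot ([L1], [L2]).

**Definition 1.1** ([O]). Take a chart $(x,y,z)\in\mathbb R^{k+1}\times\mathbb R^{k+1}\times\mathbb R$ of $S$ in which $K$ consists of the two tubes $\{|y|=1,\ z=0\}$ and $\{|x|=1,\ z=1\}$. A *pass-move* replaces the second tube by $\{|x|=1,\ z=g(|y|)\}$, where $g=-1$ on $[0,2]$ and $g=1$ on $[3,\infty)$. The equivalence relation generated by these moves is written $K_0\sim K_1$.

**Definition 1.2.** A *marked $k$-type* is a connected CW complex $P$ with a free homotopy class $t:S^1\to P$ such that:

1. $P$ has finite $(k+1)$-skeleton, and $\pi_j(P)=0$ for $j>k$;
2. $t$ normally generates $\pi_1(P)$;
3. $t_*:H_j(S^1)\to H_j(P)$ is an isomorphism for $j\le k+1$.

Since $H_{k+1}(P)=0$, the identity of $H=H_{k+2}(P)$ defines a map $P\to K(H,k+2)$. Let $B(P)$ be its homotopy fibre, and put

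$$G(P)=\Omega^{fr}_{2k+3}(B(P))\,/\,t_*\Omega^{fr}_{2k+3}(S^1).$$

A *4-tuple* $(P,t,\tau,s)$ consists of a marked $k$-type, an element $\tau\in G(P)$ and an element $s\in A_k$. Two 4-tuples are *isomorphic* if $s=s'$ and some homotopy equivalence $P\to P'$ carries $t$ to $t'$ and $\tau$ to $\tau'$.

For a knot $K$, the $k$-th Postnikov stage $P$ of $X$, together with the meridian $t$, is a marked $k$-type. The map $X\to P$ lifts uniquely to $B(P)$. The lift extends canonically over the closed framed manifold $\widehat X=X\cup-(V\times S^1)$. We denote the class of $\widehat X$ by $\tau(K)\in G(P)$. The details are in §5.

The main result is:

**Theorem 1.3.** *Let $k\ge1$. The assignment $K\mapsto(P,t,\tau(K),s(K))$ is a bijection from the set of pass-move equivalence classes of $(2k+1)$-knots to the set of isomorphism classes of 4-tuples.*

The case $P=S^1$ is Ogasa's theorem on simple knots. For $k=1$, a marked 1-type is a group satisfying Kervaire's conditions ([Ke]) together with a conjugacy class of normal generators.

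We have the following consequences.

**Corollary 1.4.** *Suppose that $H_j(P)=0$ for $k+2\le j\le2k+3$. Then two knots with marked $k$-type $(P,t)$ are pass-move equivalent if and only if they have the same $s$. In particular, 3-knots whose group is a classical knot group are classified by the group, the meridian and the signature.*

**Corollary 1.5.** *For each $k\ge1$ there are infinitely many slice $(2k+1)$-knots with the same marked $k$-type, no two of which are pass-move equivalent. For $k\ge2$ they can be chosen with group $\mathbb Z$.*

**Corollary 1.6.** *Fix a knot $K$. Consider the knots $K'$ with $s(K')=s(K)$ that admit a homotopy equivalence $(X',\partial X')\to(X,\partial X)$ preserving orientation and meridian. They lie in at most two pass-move equivalence classes.*

We now turn to arbitrary submanifolds.

**Definition 1.7.** A *cap* for $K$ is an embedded $(k+1)$-disc $\Delta$ with $\Delta\cap K=\partial\Delta$ which is nowhere tangent to $K$. Near $\Delta$ there are coordinates $(x,y,z)$ in which

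$$K=\{|y|=1,\ z=0\},\qquad \Delta=\{x=0,\ |y|\le1,\ z=0\}.$$

Put $D(\Delta)=\{x=0,\ |y|\le2,\ |z|\le1\}$. The $(k+1)$-sphere $\ell(\Delta)=\partial D(\Delta)$ is called a *leaf*. Let $\Lambda(K)\subset\pi_{k+1}(X)$ be the $\mathbb Z[\pi_1X]$-submodule generated by all leaves.

A *reduced type* of $K$ is a map $q:X\to B$ to a connected CW complex such that:

1. $\pi_j(q)$ is an isomorphism for $j\le k$;
2. $\pi_{k+1}(q)$ is onto, with kernel $\Lambda(K)$;
3. $\pi_j(B)=0$ for $j>k+1$.

One obtains a reduced type by attaching cells of dimension $\ge k+2$ to $X$. Any other reduced type extends over these cells to a homotopy equivalence, so the reduced type is unique.

**Theorem 1.8.** *For submanifolds $K_0$ and $K_1$, the following conditions are equivalent.*

*(1) $K_0\sim K_1$.*

*(2) There are an orientation preserving diffeomorphism $f:K_0\to K_1$, a compact framed manifold $W$ with*
$$\partial W=X_0\cup(K_0\times S^1\times[0,1])\cup_{f\times\mathrm{id}}-X_1,$$
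*and a map $W\to B$, such that on each $X_i$ the framing is homotopic to the standard one and the map is a reduced type.*

Call $K$ *simple* if it is $(k-1)$-connected, $\pi_1(X)=\mathbb Z$, and $\pi_j(X)=0$ for $2\le j\le k$. Links of isolated hypersurface singularities in $\mathbb C^{k+2}$ are simple ([Mi]).

**Corollary 1.9.** *Simple submanifolds $K_0$ and $K_1$ are pass-move equivalent if and only if, for some orientation preserving diffeomorphism $f:K_0\to K_1$, the manifold $V_0\cup(K_0\times[0,1])\cup_f-V_1$ has a null-bordant framing extending the standard ones. For $k=1$ this holds if and only if some such $f$ preserves the induced spin structures and $V_0$, $V_1$ have equal signature.*

**Note.** The description of a pass-move by surgery on a Hopf link is due to Ogasa [O]. The word "leaf" and the idea of splitting a leaf into simpler ones come from Habiro's clasper calculus [Ha]. Our use of bordism over a Postnikov stage follows Kreck [Kr], and passing from $P$ to $B(P)$ is one step of Dror's acyclic tower [D]. Bordism invariants of surgery equivalence in dimension three appear in [CGO] and [LW]. The main new step is in §4, where we show that any admissible surgery on the exterior can be carried out by pass-moves.

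The paper is organized as follows. §2 describes pass-moves in terms of caps and bands. §3 and §4 prove the two directions of Theorem 1.8. §5 shows that the 4-tuple is a complete invariant, and §6 shows that every 4-tuple occurs. The corollaries are proved in §7.

## 2. Caps, bands and pass-moves

In §§2–6, a *link* means a finite disjoint union of embedded $(k+1)$-spheres. We identify the homotopy groups of $X$ and $S-K$.

Since $2(k+1)<2k+3$, general position makes $(k+1)$-dimensional discs and spheres embedded and disjoint. A generic homotopy of them is a sequence of isotopies and crossing changes. A crossing change is given by an arc $w$ joining two sheets: one sheet is replaced by its connected sum, along $w$, with a small meridian sphere of the other. Up to isotopy, it does not matter which sheet is moved. For a link $L$ we denote the result by $L^w$.

The coordinates in Definition 1.7 exist for the following reason. Along $\partial\Delta$, the normal plane of $K$ is spanned by the inward direction of $\Delta$ and a second vector field. This field extends to a nowhere zero normal field on $\Delta$, because $\pi_k(S^{k+1})=0$. It gives the $z$-direction, and its complement in the normal bundle gives the $x$-directions.

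A *band* on a submanifold $J$ is a cap $c$ for $J$ together with a normal framing whose last $k+1$ vectors are tangent to $J$ along $\partial c$. These vectors thicken $c$ to a thin handle. Let $J[c]$ be the result of ambient surgery on $J$ along this handle.

The coordinates of a cap $\Delta$ for $K$ make it a band. In these coordinates,

$$J=K[\Delta]=\{|x|\ge1,\ |y|=1,\ z=0\}\cup\{|x|=1,\ |y|\le1,\ z=0\}.$$

The disc $\Delta^*=\{|x|\le1,\ y=0,\ z=0\}$ is a band on $J$, and $J[\Delta^*]$ is isotopic to $K$. We record three facts.

**(a)** The leaf $\ell(\Delta)$ is a meridian of $\Delta^*$ in the complement of $J$. Indeed, $D(\Delta)$ misses $J$ and meets $\Delta^*$ once.

**(b)** Symmetrically, the leaf $\ell(\Delta^*)$ of $J$ is a meridian of $\Delta$ in the complement of $K$.

**(c)** A crossing change between two bands, or of one band with itself, changes the surgered submanifold by a pass-move. Indeed, near the crossing we may turn the first framing vector of both sheets into the direction of the crossing. The two handles are then bounded by the two tubes of Definition 1.1.

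Let $U\subset S$ be an open set containing $K$. Let $\Lambda(K;U)\subset\pi_{k+1}(U-K)$ be the submodule generated by the leaves with $D(\Delta)\subset U$. The letter $I$ denotes the augmentation ideal of the fundamental group in question.

**Lemma 2.1.**

*(1) If $U$ is simply connected, then $I\pi_{k+1}(U-K)\subset\Lambda(K;U)$.*

*(2) If $U$ is the complement of a link, then $\Lambda(K;U)\to\Lambda(K)$ is onto.*

*(3) If $K$ is a knot, then $\Lambda(K)=I\pi_{k+1}(X)$.*

**Proof.** (1) The group $\pi_1(U-K)$ is generated by meridians, each given by a path to $K$. So it suffices to treat $a-ma$, where $m^{\pm1}$ is a meridian and $a\in\pi_{k+1}(U-K)$.

Represent $a$ by an embedded sphere and remove a small disc from it. Join the new boundary, by a thin tube along the path, to a small $k$-sphere in $K$. This gives a cap. Its leaf consists of two oppositely oriented copies of the sphere, joined by a tube which runs once around $K$. The leaf therefore represents $a-m^{\pm1}a$. Either sign suffices, since $1-m^{-1}=-(1-m)m^{-1}$.

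(2) Move each cap off the link by general position, and take $D(\Delta)$ thin.

(3) A leaf is homotopic to the sphere formed by two copies of $\Delta\cap X$ and the cylinder swept out by its boundary under the rotation of $\partial X=K\times S^1$. This sphere depends only on the homotopy class of $(D^{k+1},S^k)\to(X,\partial X)$.

For a knot, the boundary $S^k$ is null-homotopic in $\partial X$. When $k=1$ this holds because $\pi_1(\partial X)$ injects into $H_1(X)$. Hence the leaf has the form $a-m^{\pm1}a$. Together with (1), this proves (3). ∎

**Lemma 2.2.** *Let $\Delta$ be a cap for $K$, and let $L\subset S-K$ be a link disjoint from $D(\Delta)$. If the components of $L$ lie in $\Lambda(K)$, then they lie in $\Lambda(K[\Delta])$.*

**Proof.** Let $\alpha$ be a component. By hypothesis there is a map into $S-K$ of a $(k+2)$-sphere with finitely many open discs removed, whose boundary consists of $\alpha$ and leaves of $K$. We may take the discs of these leaves to be disjoint from $\Delta$.

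Make the map transverse to $\Delta$, and remove small discs around the finitely many intersection points. What remains misses a sufficiently thin handle around $\Delta$, so it lies in the complement of $K[\Delta]$. The old leaves are leaves of $K[\Delta]$. The new boundary spheres are meridians of $\Delta$, and by (b) they are homotopic to leaves of $K[\Delta]$. Hence $\alpha\in\Lambda(K[\Delta])$. ∎

Let $c$ and $c'$ be bands on $J$ which agree near their boundary. Their union defines a class $d(c,c')\in\pi_{k+1}(S-J)$. Comparing their framings with a stable framing of $S$ defines a class $e(c,c')\in\pi_{k+1}(SO)$. The class $e$ does not depend on the stable framing, since any two stable framings of $S$ are homotopic on the complement of a point.

**Lemma 2.3.** *If $d(c,c')\in\Lambda(J)$ and $e(c,c')=0$, then $J[c]\sim J[c']$.*

**Proof.** Let $\Delta$ be a cap for $J$, moved off $c$. Replace $c$ by its connected sum with $\ell(\Delta)$ along an arc. By (a), this is a crossing change between the bands $c$ and $\Delta^*$ on $J[\Delta]$. By (c), it changes $J[c]$ by a pass-move.

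This operation is an isotopy of $c$ in $S$, so it preserves $e$. By choosing the leaf, its orientation and the arc, we can change $d$ by any generator of $\Lambda(J)$. So we may assume $d=e=0$.

The oriented frame bundle of $S-J$ is trivial, and $\pi_{k+1}(SO(2k+3))=\pi_{k+1}(SO)$. Thus $c$ and $c'$ define maps to the frame bundle which are homotopic relative to the boundary. By the Smale–Hirsch theorem [Hi], the framed discs are regularly homotopic in $S-J$, relative to a neighborhood of the boundary. A generic regular homotopy consists of isotopies and crossing changes, and (c) applies to each crossing change. ∎

## 3. A necessary condition for pass-move equivalence

The aim of this section is:

**Proposition 3.1.** *Condition (1) of Theorem 1.8 implies condition (2).*

Let $L\subset X$ be a link with a normal framing. Write $S_L$ for the result of surgery on $S$ along $L$. Write $K_L$ for the copy of $K$ in $S_L$, and $X_L$ for its exterior. We call $L$ *admissible* for $K$ if:

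1. every component of $L$ lies in $\Lambda(K)$;
2. $S_L$ is diffeomorphic to $S$;
3. the standard framing of $S$ extends over the trace of the surgery.

In this case $K_L$ is again a submanifold of $S$. We need two lemmas.

**Lemma 3.2.** *Let $L$ be admissible. Then the meridians of $L$ lie in $\Lambda(K_L)$. Moreover, a reduced type $X\to B$ extends over the trace of the surgery on $X$, and the extension restricts to a reduced type $X_L\to B$.*

**Lemma 3.3** ([O, Chapter II, proof of Lemma 3.4]). *A pass-move is the result of surgery on an admissible link.*

**Claim.** *Lemmas 3.2 and 3.3 imply Proposition 3.1.*

**Proof.** Stack the traces of the surgeries given by Lemma 3.3, and extend a reduced type of $K_0$ over them by Lemma 3.2. The framing on the top of each trace is restricted from a sphere, so on the exterior it is homotopic to the standard one.

The trivialization of $K\times D^2$ is determined by the class in $H^1(X)$ which is $1$ on all meridians. The surgeries preserve this class. Hence the boundary has the required form. ∎

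**Proof of Lemma 3.2.** Let $U$ be the complement of a tubular neighborhood of $L$, and put $E=U-K$. The set $U$ is simply connected. Let $\mu_i$ and $\lambda_i$ be the meridians and longitudes of $L$.

Up to homotopy, $X$ is obtained from $E$ by attaching $(k+2)$-cells along the $\mu_i$, and then cells of dimension $2k+3$. The same holds for $X_L$ with the $\lambda_i$ in place of the $\mu_i$. Put
$$Q=\pi_{k+1}(E)/\Lambda(K;U).$$
By Lemma 2.1(1), $\pi_1(E)$ acts trivially on $Q$. By Lemma 2.1(2),

$$\pi_{k+1}(X)/\Lambda(K)=Q/\langle\mu_i\rangle,\qquad \pi_{k+1}(X_L)/\Lambda(K_L)=Q/\langle\lambda_i\rangle.$$

Condition 1 gives integers $n_{ij}$ with $\lambda_j=\sum_i n_{ij}\mu_i$ in $Q$. The leaves generating $\Lambda(K;U)$ bound discs in $U$. So the same equations hold in $H_{k+1}(U)$, which is free on the $\mu_i$.

The quotient of $H_{k+1}(U)$ by the $\lambda_j$ is $H_{k+1}(S_L)=0$. Hence $(n_{ij})$ is invertible over $\mathbb Z$, and $\langle\mu_i\rangle=\langle\lambda_i\rangle$ in $Q$. This proves the first assertion.

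The components of $L$ are null-homotopic in $B$, so the reduced type extends over the trace. Its restrictions to $X$ and $X_L$ agree on $E$ up to homotopy. Thus the restriction to $X_L$ is an isomorphism on $\pi_j$ for $j\le k$. It also induces the isomorphism $Q/\langle\lambda_i\rangle=Q/\langle\mu_i\rangle\cong\pi_{k+1}(B)$, so it is a reduced type. ∎

**Proof of Lemma 3.3.** We recall the argument. Take a leaf $\ell_i$ around each of the two tubes, framed by its disc. Make $\ell_1\cup\ell_2$ into a Hopf link by one crossing change along the $z$-axis. The trace of the surgery is $(S\times[0,1])\,\#\,(S^{k+2}\times S^{k+2})$, so this link is admissible.

Slide the first tube over the handle attached along $\ell_2$, so that it no longer meets the disc bounded by $\ell_1$. Now $\ell_1$ is a meridian of $\ell_2$, and the two surgeries cancel. The core of the first tube has been replaced by its connected sum with $\pm\ell_2$. For one of the two signs of the clasp, this is the given pass-move. ∎

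## 4. A sufficient condition for pass-move equivalence

The aim of this section is:

**Proposition 4.1.** *Condition (2) of Theorem 1.8 implies condition (1).*

Let $L\subset X$ be a link, and let $\Delta$ be a cap with $D(\Delta)\cap L=\emptyset$. A *slide* replaces one component of $L$ by its connected sum with $\ell(\Delta)$ along an arc in $X$. A slide is an isotopy of $L$ in $S$, and it carries the framing along. It changes the class of the component by an element of $\Lambda(K)$. So slides preserve admissibility.

We need three lemmas.

**Lemma 4.2.** *Let $W$ be a framed cobordism between compact connected $(2k+3)$-manifolds $Y_0$ and $Y_1$, which is a product between their boundaries. Let $W\to B$ be a map whose restrictions to $Y_0$ and $Y_1$ are $(k+1)$-connected. Then, after framed surgeries over $B$ in the interior, $W$ is obtained from $Y_0\times[0,1]$ by attaching $(k+2)$-handles only.*

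**Lemma 4.3.** *If $L$ is admissible and $L'$ is obtained from $L$ by a slide, then $K_L\sim K_{L'}$.*

**Lemma 4.4.** *A link whose components lie in $\Lambda(K)$ can be moved into a ball in $X$ by slides and isotopies in $X$.*

**Claim.** *Lemmas 4.2–4.4 imply Proposition 4.1.*

**Proof.** By Lemma 4.2, we may assume that $W$ is the trace of surgery on a framed link $L\subset X_0$. The components of $L$ are null-homotopic in $B$, so they lie in $\Lambda(K_0)$. The standard framing extends over the handles. Gluing $K_0\times D^2$ back gives $(S_L,(K_0)_L)\cong(S,K_1)$. Thus $L$ is admissible.

By Lemmas 4.3 and 4.4, $K_1\sim(K_0)_{L'}$ for an admissible link $L'$ contained in a ball $O\subset X_0$. The ball $S-\operatorname{Int}O$ contains $K_0$ and is embedded in $S_{L'}\cong S$. By the disc theorem this embedding is equivalent to the inclusion. Hence $(K_0)_{L'}$ is equivalent to $K_0$. ∎

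**Proof of Lemma 4.2.** Make $W$ connected, and cancel the handles of index $0$ and $2k+4$. Suppose inductively that all indices lie in $[j,\,2k+4-j]$, where $1\le j\le k+1$. Order the handles by index and consider a $j$-handle.

Its attaching sphere is null-homotopic in $B$. Since $j-1\le k$, it is null-homotopic in $Y_0$. Since $2j<2k+3$, it bounds an embedded disc in $Y_0$. The map $\pi_j(Y_0)\to\pi_j(B)$ is onto, so we can choose the disc such that its union with the core of the handle is null-homotopic in $B$.

The union of $Y_0\times[0,1]$ and the handle is the boundary connected sum of $Y_0\times[0,1]$ with a disc bundle over this $j$-sphere. The bundle is stably trivial of rank $2k+4-j\ge j+2$. So it has a trivialization for which surgery on the zero section is a framed surgery over $B$.

This surgery replaces $S^j\times D^{2k+4-j}$ by $D^{j+1}\times S^{2k+3-j}$ and does not change the boundary. In other words, it replaces the $j$-handle by a handle of index $2k+3-j$.

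Treat all $j$-handles in this way. Then turn $W$ upside down and do the same from $Y_1$. All indices now lie in $[j+1,\,2k+3-j]$. After the step $j=k+1$, every index is $k+2$. ∎

**Proof of Lemma 4.3.** Suppose that the slide takes the component $\alpha$ over $\ell(\Delta)$. Put $J=K[\Delta]$ and $c=\Delta^*$, so that $K=J[c]$.

By (a), the slide is a crossing change between $\alpha$ and $c$ in the complement of $J$. Perform this crossing change by moving $c$ instead of $\alpha$. We obtain
$$(S,K,L')\cong(S,J[c'],L),$$
where $c'$ is the connected sum of $c$ with a meridian $\mu$ of $\alpha$. Therefore, in $S_L$,

$$K_L=J_L[c],\qquad K_{L'}\cong J_L[c'].$$

We check the hypotheses of Lemma 2.3 in $S_L$.

By Lemma 2.2, $L$ is admissible for $J$. By Lemma 3.2, $\mu\in\Lambda(J_L)$. Hence $d(c,c')\in\Lambda(J_L)$.

To compute $e(c,c')$, use the stable framing of $S_L$ which comes from the trace of the surgery. Away from $L$ it agrees with the standard framing of $S$. In $S$, the framed discs $c$ and $c'$ are isotopic relative to the boundary. Hence $e(c,c')=0$.

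Lemma 2.3 now gives $J_L[c]\sim J_L[c']$. ∎

**Proof of Lemma 4.4.** By Lemma 2.1(2), slides can change the class of a component by any element of $\Lambda(K)$. So we may assume that all components are null-homotopic in $X$. Then $L$ is obtained from a link in a ball by isotopies and crossing changes in $X$.

We use induction on the number of crossing changes. Let $L=L_1^w$, where $L_1$ can be moved into a ball $O\subset X$ by slides and isotopies. The discs used in the slides have dimension $k+2$, and $(k+2)+1<2k+3$. So we can keep them disjoint from $w$ and carry $w$ along. We may therefore assume $L_1\subset O$.

In $S$, the arc $w$ is homotopic relative to its ends to an arc in $O$. By general position, the homotopy is an isotopy of arcs whose interiors miss $L_1$, and it crosses $K$ finitely many times. It remains to prove the following.

**Claim.** *When $w$ crosses $K$, the link $L_1^w$ changes by a slide and isotopies in $X$.*

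**Proof.** Let $w_0$ be the arc at the moment of crossing. Near the crossing point take coordinates $(p,u,v)\in\mathbb R^{2k+1}\times\mathbb R\times\mathbb R$ in which $K=\{u=v=0\}$, the arc $w_0$ is the $u$-axis, and the arc moves in the $v$-direction.

The connected sum along $w_0$ uses a thin tube with cross-section $S^k$. Turn the tube so that in these coordinates it is $\sigma\times\mathbb R\times\{0\}$, where $\sigma$ is a small round $k$-sphere in $\mathbb R^{2k+1}$. Let $\alpha_0$ be the component of $L_1^{w_0}$ which contains the tube. Then $\alpha_0\cap K=\sigma$.

The sphere $\sigma$ bounds a disc $\Delta\subset\alpha_0$, made of the far part of the tube and the punctured meridian sphere. This disc is a cap for $K$. Extend the field $\partial/\partial v$ to a normal field over a slightly larger disc $\Delta^+\subset\alpha_0$.

Just before and just after the crossing, the component is obtained from $\alpha_0$ by a small push in the direction $-v$ or $+v$ near $\sigma$. Up to isotopy in $X$, we may push over the whole interior of $\Delta^+$. The region between the two pushed discs is then a disc $D(\Delta)$, and it meets the rest of the link nowhere. Thus one link is obtained from the other by pushing a component across $D(\Delta)$. Up to isotopy in $X$, this is a slide. ∎

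This proves Lemma 4.4, and with it Theorem 1.8.

## 5. A complete invariant of $(2k+1)$-knots

The aim of this section is:

**Proposition 5.1.** *Two knots are pass-move equivalent if and only if their 4-tuples are isomorphic.*

We first justify the definitions made in §1.

**Lemma 5.2.** *Let $(P,t)$ be a marked $k$-type and $B=B(P)$.*

*(1) We have $H_j(B)\cong H_j(S^1)$ for $j\le k+1$. Up to homotopy, $B$ has finite $(k+1)$-skeleton.*

*(2) If $P$ is the $k$-type of a knot exterior $X$, then $X\to P$ has a lift $q:X\to B$, unique up to homotopy. It is a reduced type.*

*(3) A homotopy equivalence of marked $k$-types lifts, uniquely up to homotopy, to a homotopy equivalence of the spaces $B(P)$.*

**Proof.** Put $H=H_{k+2}(P)$. The map $B\to P$ is $(k+1)$-connected. We have $\pi_{k+1}(B)=H$ with trivial action, and the higher homotopy groups vanish. By construction, $H_{k+2}(P)\to H_{k+2}(P,B)=H$ is the identity. Hence $H_{k+1}(B)=0$, which gives the homology statement in (1).

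A map $Y\to P$ lifts to $B$ if $H^{k+2}(Y;H)=0$. The lift is unique up to homotopy if $H^{k+1}(Y;H)=0$. This gives the existence and uniqueness in (2). Together with the naturality of the construction, it also gives (3).

Suppose that $Y\to P$ is $(k+1)$-connected and has a lift $q$. By the relative Hurewicz theorem,
$$H_{k+2}(P,Y)=\pi_{k+1}(Y)/I\pi_{k+1}(Y).$$
The composite
$$H_{k+2}(P)\to H_{k+2}(P,Y)\xrightarrow{\,q_*\,}H_{k+2}(P,B)=\pi_{k+1}(B)$$
is an isomorphism. So $q$ is $(k+1)$-connected. Taking $Y$ to be the $(k+1)$-skeleton of $P$ completes (1).

For $Y=X$, the first arrow is an isomorphism, because $X$ is a homology circle. So the kernel of $\pi_{k+1}(q)$ is $I\pi_{k+1}(X)$. By Lemma 2.1(3), this is $\Lambda(K)$. ∎

The generator of $H^1(B)$ gives a map $r:B\to S^1$ with $rt\simeq\mathrm{id}$. Hence $G(P)\cong\Omega^{fr}_{2k+3}(B,S^1)$.

Let $K$ be a knot, with cone $CK$ and suspension $\Sigma K$. Since $\pi_j(B)=0$ for $j\ge2k+1$, obstruction theory gives:

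**(∗)** Every map $K\times S^1\to B$ extends over $CK\times S^1$, uniquely up to homotopy relative to $K\times S^1$. Every map $\Sigma K\times S^1\to B$ factors through the projection to $S^1$, up to homotopy.

In particular, $q|_{\partial X}$ is homotopic to the projection followed by $t$. Collapse $V$ onto $CK$ and use (∗) to extend $q$ over $\widehat X=X\cup-(V\times S^1)$. Here $S^1$ is framed as the boundary of $D^2$. This defines $\tau(K)$.

A different choice of $V$ changes the class by a closed manifold whose map factors through $\Sigma K\times S^1$. By (∗), such a manifold is zero in $G(P)$. Under $G(P)\cong\Omega^{fr}_{2k+3}(B,S^1)$, the element $\tau(K)$ is the class of $(X,\partial X)$.

For submanifolds $K_0$, $K_1$ and an orientation preserving diffeomorphism $f:K_0\to K_1$, put

$$N=X_0\cup(K_0\times S^1\times[0,1])\cup_{f\times\mathrm{id}}-X_1,\qquad F=V_0\cup(K_0\times[0,1])\cup_f-V_1.$$

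All framings of $N$ and $F$ below extend the standard ones. We need three more lemmas.

**Lemma 5.3.** *Let $K_0$ and $K_1$ be knots. Suppose that $N$ is framed, and that $N\to B(P)$ restricts to reduced types on $X_0$ and $X_1$ and takes the meridians to $t$. Then $[N]=\tau(K_0)-\tau(K_1)$ in $G(P)$.*

**Lemma 5.4.** *Suppose that $F$ has a null-bordant framing. Then $N$ has a framing and a map to $S^1$, equal to $1$ on the meridians, such that $[N]=0$ in $\Omega^{fr}_{2k+3}(S^1)$.*

**Lemma 5.5.** *If $K_0$ and $K_1$ are knots with $s(K_0)=s(K_1)$, then $F$ has a null-bordant framing for some $f$.*

**Claim.** *Lemmas 5.3–5.5 imply Proposition 5.1.*

**Proof.** Suppose $K_0\sim K_1$. Then $s(K_0)=s(K_1)$ by [O, Corollary 4.2]. Take $W\to B$ as in Theorem 1.8. The two meridians are homotopic in $W$. By the uniqueness of reduced types, we obtain a homotopy equivalence $B(P_0)\simeq B\simeq B(P_1)$ preserving $t$. By Lemma 5.2(3), it is the lift of an equivalence of marked $k$-types. Since $N=\partial W$, Lemma 5.3 shows that it carries $\tau(K_0)$ to $\tau(K_1)$.

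Conversely, suppose that the 4-tuples are isomorphic. Use the isomorphism to identify $B(P_0)$ and $B(P_1)$ with one space $B$. Choose $f$ and a framing of $N$ by Lemmas 5.5 and 5.4. By (∗), the two reduced types extend to a map $N\to B$.

By Lemma 5.3, $[N]=t_*\xi$ for some $\xi\in\Omega^{fr}_{2k+3}(S^1)$. Then $\xi=r_*[N]$. Since $H^1(N)=\mathbb Z$, the composite $N\to B\to S^1$ is homotopic to the map of Lemma 5.4. So $\xi=0$, and $N$ bounds over $B$. Theorem 1.8 gives $K_0\sim K_1$. ∎

**Proof of Lemma 5.3.** By cutting and pasting, $[N]-[\widehat X_0]+[\widehat X_1]$ is represented by $F\times S^1$ with some framing. Its map to $B(P)$ factors through $\Sigma K_0\times S^1$, so it is zero in $G(P)$ by (∗). ∎

**Proof of Lemma 5.4.** The framing of $F$ gives a product framing on $K_0\times D^2\times[0,1]$. Then
$$D^{2k+4}\cup(K_0\times D^2\times[0,1])\cup-D^{2k+4}$$
is a framed manifold with boundary $N$. The maps $X_i\to S^1$ dual to $V_i$, together with the projection on $K_0\times S^1\times[0,1]$, give a map $N\to S^1$ with regular fibre $F$. Under
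$$\Omega^{fr}_{2k+3}(S^1)\cong\Omega^{fr}_{2k+3}\oplus\Omega^{fr}_{2k+2},$$
the class of $N$ is $(0,[F])=0$. ∎

**Proof of Lemma 5.5.** Let $k\ge2$. We use the following theorem of simply connected surgery ([KM], [Br]). A framed manifold of even dimension $\ge6$, bounded by a homotopy sphere and with vanishing signature or Kervaire invariant, is framed bordant relative to the boundary to a contractible manifold.

Apply this to the boundary connected sum of $V_0$ and $-V_1$. Then attach a $(2k+1)$-handle along the sphere which separates the summands of $K_0\#-K_1$. We find that $V_0\sqcup-V_1$ is framed bordant, relative to the boundary, to an $h$-cobordism between $K_0$ and $K_1$. By the $h$-cobordism theorem, this is a product. It supplies $f$ and the required framing.

Let $k=1$. Then $K_0$ and $K_1$ are 3-spheres, and any $f$ preserves their spin structures. The only obstruction to a homotopy between the two framings lies in $H^3(K_0;\pi_3(SO))=\mathbb Z$. It equals $\pm p_1(F)/2$, and
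$$p_1(F)=3\big(\operatorname{sign}V_0-\operatorname{sign}V_1\big)=0.$$
So $F$ can be framed. It is null-bordant because $\Omega_4^{fr}=0$. ∎

## 6. The realization of 4-tuples

Theorem 1.3 follows from Proposition 5.1 and:

**Proposition 6.1.** *Every 4-tuple $(P,t,\tau,s)$ is isomorphic to the 4-tuple of a knot.*

**Proof.** The construction is modeled on Kervaire's realization of knot groups [Ke]. Put $B=B(P)$.

*Step 1.* Represent $\tau$ by a closed framed manifold $M\to B$. By Lemma 5.2(1), $B$ has finite $(k+1)$-skeleton. So framed surgery below the middle dimension makes $M\to B$ $(k+1)$-connected ([Kr, Corollary 1]).

Take an embedded circle in $M$ representing $t$, and perform framed surgery on it:

$$X'=M-\operatorname{Int}(S^1\times D^{2k+2}),\qquad M'=X'\cup(D^2\times S^{2k+1}).$$

Let $K=\{0\}\times S^{2k+1}\subset M'$, oriented so that its meridian is $t$. The map $X'\to B$ is $(k+1)$-connected. By Definition 1.2 and Lemma 5.2(1), $M'$ is $k$-connected and
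$$\pi_{k+1}(M')=H_{k+1}(M')=H_{k+1}(X').$$

Let $R$ be the kernel of $\pi_{k+1}(X')\to\pi_{k+1}(B)$. Both maps in
$$\pi_{k+2}(B,X')\to H_{k+2}(B,X')\to H_{k+1}(X')$$
are onto. The first is onto by the relative Hurewicz theorem, and the second because $H_{k+1}(B)=0$. Hence $R$ maps onto $\pi_{k+1}(M')$.

*Step 2.* A closed framed manifold of odd dimension $\ge5$ is framed bordant to a homotopy sphere ([KM, Theorem 6.6]). Apply Lemma 4.2 to such a bordism, with a point as target. It follows that framed surgery on some link $L\subset M'$ produces a homotopy sphere $\Theta$.

By Step 1, $L$ is homotopic in $M'$ to a link $L_1\subset X'$ whose components lie in $R$. So $L$ is isotopic in $M'$ to a link obtained from $L_1$ by crossing changes. The arcs defining these crossing changes can be moved off $K$. The crossing changes then preserve the homotopy classes in $X'$. We may therefore assume that $L\subset X'$ and that its components lie in $R$.

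*Step 3.* Perform the surgery on $L$. We obtain $K\subset\Theta$, with an exterior $X''$ which is framed bordant to $X'$ over $B$, relative to the boundary. The map $X''\to B$ is an isomorphism on $\pi_j$ for $j\le k$.

Take the connected sum with $-\Theta$ in the interior of $X''$. This makes the ambient manifold the standard sphere, and changes the bordism class only by an element coming from a point. The framing of $X''$ extends over the sphere, so it is the standard one.

Now $K$ is a knot with marked $k$-type $(P,t)$, and $X''\to B$ is the lift of Lemma 5.2(2). In $\Omega^{fr}_{2k+3}(B,S^1)$ we have
$$\tau(K)=[X'',\partial X'']=[X',\partial X']=[M]=\tau.$$

*Step 4.* Choose a simple knot $K^\circ$ with $s(K^\circ)=s-s(K)$. The exterior of $K\#K^\circ$ is the union of the two exteriors along $S^1\times D^{2k+1}$. The map from the exterior of $K^\circ$ to $S^1$ is $(k+1)$-connected, so $K\#K^\circ$ still has marked $k$-type $(P,t)$. The added piece maps into $S^1$, so $\tau$ is unchanged. Finally, $s(K\#K^\circ)=s$. ∎

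## 7. Proofs of the corollaries

**Proof of Corollary 1.4.** Here $B(P)=P$, and $H_j(P,S^1)=0$ for $j\le2k+3$. The Atiyah–Hirzebruch spectral sequence gives $G(P)=0$. If $\pi$ is a classical knot group, then $K(\pi,1)$ is a homology circle, so the hypothesis holds with $k=1$. ∎

**Proof of Corollary 1.5.** It suffices to find $(P,t)$ such that $G(P)$ is finitely generated of positive rank. Indeed, take $\tau\in G(P)$ which is primitive modulo torsion. No automorphism of $G(P)$ relates two distinct positive multiples of $\tau$. So the 4-tuples $(P,t,m\tau,0)$, $m\ge1$, give distinct classes. By [O, Theorem 4.1], every knot with $s=0$ is pass-move equivalent to a slice knot.

For $k=1$ we use an example of the kind considered by Cappell and Shaneson [CS]. Let $A$ be the companion matrix of $x^4-x+1$, and let $P$ be the mapping torus of $A:T^4\to T^4$. Then $\det A=1$ and $\det(\wedge^jA-1)=\pm1$ for $j=1,2,3$. So $P$ has the homology of $S^1\times S^4$, and the loop $t$ through the origin normally generates $\pi_1(P)$. Thus $B(P)=P$ and $G(P)\cong\mathbb Z\oplus\mathbb Z/2$.

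For $k\ge2$, let $Z_1$ be a wedge of 2-spheres, and let $Z_2$, $Z_3$ be wedges of $k$-spheres. Choose their reduced homology groups to be $\mathbb Z[\zeta_6]$, $\mathbb Z[\zeta_{35}]$ and $\mathbb Z[\zeta_{210}]$, where $\zeta_m$ is a primitive $m$-th root of unity. Choose self-equivalences inducing multiplication by these roots. Let $Y$ be the mapping torus of the product map on $Z=Z_1\times Z_2\times Z_3$.

On each of the three groups, and on the tensor product of any two of them, every eigenvalue $\zeta$ has order divisible by $6$ or by $35$. Hence $1-\zeta$ is a unit. The triple tensor product lies in degree $2k+2$ and has the eigenvalue $1$. The Wang sequence gives
$$H_j(Y)=H_j(S^1)\ \text{ for } j\le2k+1,\qquad H_{2k+3}(Y;\mathbb Q)\ne0.$$

Let $P$ be the $k$-type of $Y$. It is a marked $k$-type with fundamental group $\mathbb Z$. The ring $H^*(Z;\mathbb Q)$ is generated in degrees $\le k$, so it is a quotient of the cohomology ring of the universal cover of $P$. By the naturality of the Wang sequence, $H_{2k+3}(Y;\mathbb Q)$ injects into $H_{2k+3}(P;\mathbb Q)$.

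Since $H^{k+2}(Y;H)=0$, the map $Y\to P$ lifts to $B(P)$. Hence
$$G(P)\otimes\mathbb Q=H_{2k+3}(B(P);\mathbb Q)\ne0.$$
The universal cover of $B(P)$ has finitely generated homotopy groups, so $G(P)$ is finitely generated. ∎

**Proof of Corollary 1.6.** The homotopy equivalence identifies the marked $k$-types. It also exhibits $\tau(K')$ as the image of a class of degree one under
$$\Omega^{fr}_{2k+3}(X,\partial X)\to\Omega^{fr}_{2k+3}(B(P),S^1).$$
The group $H_j(X,\partial X)$ is $\mathbb Z$ for $j=2k+2$ and $j=2k+3$, and is zero otherwise. Since $\Omega_1^{fr}=\mathbb Z/2$, there are at most two classes of degree one. Apply Theorem 1.3. ∎

**Proof of Corollary 1.9.** Let $K$ be simple. The $k$-type of $X$ is a circle, so
$$\pi_{k+1}(X)/I\pi_{k+1}(X)=H_{k+1}(X)\cong H_k(K).$$
This group is generated by the classes $\sigma\times S^1\subset\partial X$, where $\sigma$ is an embedded $k$-sphere in $K$.

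The push-off of $\sigma$ along $V$ is null-homotopic in $X$. So $\sigma$ bounds a cap, whose leaf is homologous to $\sigma\times S^1$. With Lemma 2.1(1), this gives $\Lambda(K)=\pi_{k+1}(X)$. Hence $X\to S^1$ is a reduced type.

If $F$ has a null-bordant framing, then Lemma 5.4 and Theorem 1.8 give $K_0\sim K_1$.

Conversely, take $W\to S^1$ as in Theorem 1.8. Since $K_0$ is connected, we may deform the map so that it is the projection on $K_0\times S^1\times[0,1]$ and has regular fibre $V_i$ on $X_i$. A regular fibre in $W$ is then a framed null-bordism of $F$.

Let $k=1$. If $F$ is framed, then $f$ preserves the spin structures and $F$ has signature zero. The converse is the last paragraph of the proof of Lemma 5.5, which applies to any connected 3-manifold once the spin structures agree. ∎

Our arguments use that both tubes of the move have cores of dimension $k+1$, so that general position applies to both. They leave the following open; the case of 2-knots is [KO2, Problem 3.4].

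**Problem.** Classify $n$-knots up to $(p,q)$-pass-moves, where $p+q=n+1$ and $p\ne q$.
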